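\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\dist}{dist}

\title[Space curves with straight ends]{Curve Shortening of space curves\\ with straight ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the long time behavior of Curve Shortening in $\R^n$ for curves that are
asymptotic to two distinct rays. The curve may be knotted or self-intersecting, and it
is continued through its singularities. After a finite time it is smooth and embedded.
It then converges to a planar expander if the rays have different directions, and to the
Grim Reaper of full width if they have the same direction. This answers two questions of
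Mramor, and removes his assumption of a convex projection.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Mr} Mramor studied Curve Shortening for complete curves in $\R^n$ that are
asymptotic to two coplanar rays and project one-to-one onto a convex curve in the plane
of these rays. He proved that the solution exists for all time, and that along suitably
chosen times $t_i\to\infty$ it approaches a line, an expander, or a Grim Reaper,
depending on the angle between the rays. These are the limits known for plane curves
from work of Ecker and Huisken \cite{EH}, Polden \cite{Po}, and Choi, Choi, and
Daskalopoulos \cite{CCD}. Mramor left two questions open. Does one have convergence along
\emph{every} sequence of times? And when the rays point in the same direction, is the
limiting Grim Reaper asymptotic to them, or can it be narrower?

Here we show that the whole solution converges and that no width is lost. We do this
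without any assumption on projections or on the compact part of the curve. In this
generality a space curve can pass through itself and become singular, so we must also
show that the singularities come to an end.

Our initial curve $X_0:\R\to\R^n$, $n\geqslant2$, is smooth and parametrized by arc
length $p$. We assume that all derivatives of $X_0'$ are bounded, and that the limits
\[
T_\pm=\lim_{p\to\pm\infty}X_0'(p)
\]
exist. To pass through singularities we use the ramps of Altschuler and Grayson
\cite{AG}, in the parametrization studied by Deckelnick \cite{De}. For
$0<\eps\leqslant1$ the problem
\begin{equation}\label{eq-ramp}
X_t=\frac{X_{pp}}{\eps^2+|X_p|^2},\qquad X(p,0)=X_0(p)
\end{equation}
has a smooth solution $X^\eps$ for all $t\geqslant0$, and the curve $(X^\eps,\eps p)$
moves by Curve Shortening in $\R^{n+1}$. Every sequence $\eps_j\to0$ has a subsequence
along which the space-time tracks of $X^{\eps_j}$ converge locally in the Hausdorff
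sense. We call the family of time slices $\Gamma(t)$ of such a limit a \emph{global flow}
of $X_0$. If the classical solution starting at $X_0$ exists for all time, with bounded
curvature on bounded time intervals, then we also allow $\eps_j=0$, so that this solution
is a global flow. This covers the solutions in \cite{Mr}. We neither prove nor use
uniqueness of global flows.

Write points of $\R^n$ as $X=(x,X^\perp)$, with $x$ the coordinate along $e_1$. The
harder case is the one in which both ends run in the same direction. If they are
asymptotic to distinct rays, then after a rigid motion and a scaling we have
\begin{equation}\label{eq-parallel}
T_\pm=\pm e_1,\qquad
\lim_{p\to\pm\infty}X_0^\perp(p)=P_\pm=(\pm\tfrac\pi2,0),
\end{equation}
where $X^\perp=(y,z)\in\R\times\R^{n-2}$. The Grim Reaper that fits between these rays is
\[
\cG=\bigl\{x=-\ln\cos y,\ |y|<\tfrac\pi2,\ z=0\bigr\},
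\]
and it travels with unit speed. We measure how fast the ends approach the rays by
\[
\omega(r)=\sup\bigl\{|X_0^\perp(p)-P_\pm| \;:\; \pm p\geqslant0,\ x_0(p)\geqslant r\bigr\}.
\]
This function is bounded and nonincreasing, and it tends to zero as $r\to\infty$.

One expects convergence to $\cG$ because the tip of the curve moves a distance of order
$t$ in time $t$, while a disturbance spreads over a distance of order $\sqrt t$. The tip
should therefore outrun whatever was present in the compact part of the initial curve.

\medskip\noindent\textbf{Main Theorem.} Let $\Gamma(t)$ be a global flow of $X_0$, and
assume either that $T_++T_-\neq0$ or that \eqref{eq-parallel} holds. There is a time
$t_0$, depending only on $X_0$, after which $\Gamma(t)$ is a smooth, properly embedded
solution of Curve Shortening. As $t\to\infty$ it behaves as follows.
\begin{itemize}
\item[(a)] If $T_++T_-\ne0$, then $t^{-1/2}\Gamma(t)$ converges to the planar expander
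that comes out of the two rays spanned by $T_+$ and $-T_-$. If $T_+=T_-=e_1$ and
$X_0^\perp$ has limits $P_\pm$ as $p\to\pm\infty$, then $\Gamma(t)$ itself converges to
the line $X^\perp=\frac12(P_++P_-)$.
\item[(b)] If \eqref{eq-parallel} holds and $m(t)=\min_{\Gamma(t)}x$, then
\[
\Gamma(t)-m(t)e_1\to\cG,\qquad m(t)/t\to1 .
\]
\item[(c)] If moreover $\int_0^\infty\omega(r)\,dr<\infty$, then $m(t)-t$ has a finite
limit. Hence $\Gamma(t)-te_1$ converges to one fixed translate of $\cG$.
\end{itemize}
In each case the convergence is smooth on compact sets, with multiplicity one. In (b) and
(c) the Hausdorff distance between the entire curves also tends to zero.

\bigskip

Among curves asymptotic to two rays, the theorem omits only those whose ends approach one
and the same ray. That case is different in kind, since a plane cusp of finite area
escapes to infinity in finite time.

In section~\ref{sec-ramps} we collect what we need about \eqref{eq-ramp}. The vector
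$X_p$ satisfies an equation in divergence form whose coefficient is bounded from below
uniformly in $\eps$. In section~\ref{sec-expander} we combine this with an estimate of
Nash to prove (a). For parallel ends we show in section~\ref{sec-tip} that the tip moves
at a definite speed, and that linear functions on the curve have no local maxima at high
levels. Once the tip has passed these levels the curve is almost convex.
Section~\ref{sec-convergence} turns this into curvature bounds and proves (b). In
section~\ref{sec-area} we prove (c) by an area computation of the kind used in
\cite{ZOKA}. Two standard parabolic estimates are recalled in
appendix~\ref{sec-parabolic}.

\textbf{Comparison with the argument in \cite{Mr}.}
The convex projection condition goes back to H\"attenschweiler \cite{Ha} and to
Minar\v{c}\'{\i}k and Bene\v{s} \cite{MB}. Sun \cite{Su} developed it by applying the
Sturmian theorem to linear functions, and in \cite{Mr} it is assumed at $t=0$ and then
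preserved. For parallel rays, limits are taken in \cite{Mr} as Brakke flows, and their
regularity is established along selected times. We also use the Sturmian theorem for
linear functions, as well as a cylinder over a Grim Reaper as a barrier. The difference
is that we let the flow produce an approximate form of convexity, in all nearly
transverse directions at once. This yields curvature bounds at all large times. For rays
with different directions, \cite{Mr} proves subsequential convergence for initial curves
that are ramps. We show that every initial curve becomes one.

\section{Ramps}\label{sec-ramps}

\subsection{The equation}
Let $X=X^\eps$ solve \eqref{eq-ramp} with $0\leqslant\eps\leqslant1$, and put
\[
Y=(X,\eps p),\qquad a=|Y_p|^{-2},\qquad \partial_s=\sqrt a\,\partial_p,\qquad
L=\partial_t-a\,\partial_p^2 .
\]
Then $LY=0$ and $Lp=0$. The normal component of $aY_{pp}$ is the curvature vector
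$Y_{ss}$, so $Y$ moves by Curve Shortening. For any smooth function $\Phi$ the chain rule
gives
\begin{equation}\label{eq-chain}
L\,\Phi(Y,t)=\Phi_t-D^2\Phi(Y_s,Y_s).
\end{equation}
In particular, for every $\mu>0$,
\begin{equation}\label{eq-exp}
L\,e^{-\mu x+\mu^2t}=\mu^2(1-x_s^2)\,e^{-\mu x+\mu^2t}\geqslant0 .
\end{equation}
Differentiating \eqref{eq-ramp} we find
\begin{equation}\label{eq-div}
(X_p)_t=\bigl(a\,(X_p)_p\bigr)_p .
\end{equation}
The maximum principle, applied to the components of $X_p$ in all directions, gives
\begin{equation}\label{eq-a-lower}
|X_p|\leqslant1,\qquad a\geqslant(1+\eps^2)^{-1}\geqslant\tfrac12 .
\end{equation}

\subsection{Existence}
If $\eps>0$, then $\frac12\leqslant a\leqslant\eps^{-2}$. The H\"older estimate for
\eqref{eq-div} and the Schauder estimates \cite{LSU} then continue the short time
solution to all $t\geqslant0$. On each strip $\R\times[0,t_1]$ the function $a$ and all
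derivatives of $X_p$ are bounded.

For $\eps=0$ we are given a classical solution, in a normal parametrization, whose
curvature $\kappa$ is bounded on bounded time intervals. The derivatives of $\kappa$ are
then bounded there as well. Solve the linear equation $p_t=p_{ss}$ on the moving curve,
starting from arc length. Since $(\partial_t-\partial_s^2)p_s=\kappa^2p_s$, we have
$1\leqslant p_s\leqslant C(t_1)$ for $t\leqslant t_1$. Thus $p$ is a global parameter. In
this parameter the curve satisfies \eqref{eq-ramp} with $\eps=0$, and we have the same
bounds on strips as before.

\subsection{The ends}\label{sec-ends}
The bounds on strips depend on $\eps$, and we use them only qualitatively. They justify
the maximum principle for subsolutions that are bounded above by $C(1+|p|)$. They also
allow comparison with functions $\delta+Ce^{\mp p+C't}$. This shows that $X_p\to T_\pm$
as $p\to\pm\infty$, uniformly on bounded time intervals. Likewise $X^\perp\to P_\pm$ if
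this holds at $t=0$. All constants in the estimates below are independent of $\eps$.

\section{Ends with different directions}\label{sec-expander}

In this section $T_++T_-\neq0$. After a rotation we have
\[
T_\pm=\sigma(e_1\pm b),\qquad \sigma>0,\quad b\perp e_1 .
\]
Let $S$ be the line segment from $T_-$ to $T_+$. Every vector in $S$ has first component
$\sigma$.

\subsection{The tangent vector}
For $\delta>0$ the integral $E_\delta=\int_\R(\dist(X_0',S)-\delta)_+\,dp$ is finite,
because the integrand has compact support.

\begin{lem}\label{lem-tangent}
For all $\delta>0$ and $t>0$ we have
$\dist(X_p,S)\leqslant\delta+E_\delta\sqrt{2/t}$.
\end{lem}

\begin{proof}
Given a unit vector $v$, let $q=\langle X_p,v\rangle-\max_\pm\langle T_\pm,v\rangle-\delta$.
This function solves $q_t=(aq_p)_p$. It is negative for large $|p|$ by
section~\ref{sec-ends}, and $\int q_+\,dp\leqslant E_\delta$ at $t=0$.
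Lemma~\ref{lem-nash} and \eqref{eq-a-lower} give $q\leqslant E_\delta\sqrt{2/t}$. Now
take the supremum over $v$.
\end{proof}

\subsection{Distance to the cone}
Let $B=|b|+1$.

\begin{lem}\label{lem-cone}
For $0<\delta\leqslant1$ there is a constant $C_\delta$ such that
\[
\bigl|X^\perp-|x|\,b\bigr|\leqslant\delta|x|+C_\delta+3B\sqrt t .
\]
\end{lem}

\begin{proof}
Since $X_0(p)=pT_\pm+o(|p|)$, we can choose $C_\delta$ so that this holds at $t=0$. For a
unit vector $v\perp e_1$ and $\rho>0$ let
\[
\Phi=\langle X^\perp,v\rangle-\bigl(\langle b,v\rangle+\delta\bigr)\sqrt{x^2+\rho^2}.
\]
Initially $\Phi\leqslant C_\delta+B\rho$, and \eqref{eq-chain} gives
$L\Phi\leqslant B/\rho$. Hence $\Phi\leqslant C_\delta+B\rho+Bt/\rho$. Replacing
$\sqrt{x^2+\rho^2}$ by $|x|$ costs at most another $B\rho$. Choose $\rho=\sqrt t$.
\end{proof}

\subsection{Proof of part (a)}
By Lemma~\ref{lem-tangent} there is a $t_0$ such that $x_p\geqslant\sigma/2$ for
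$t\geqslant t_0$. At these times $Y$ is a graph over the whole $x$-axis, with slope at
most $4/\sigma$. Lemma~\ref{lem-cone} bounds the position of $X^\eps$, and
Lemma~\ref{lem-interior} bounds all derivatives of the graph. The slope of its last
component is at most $2\eps/\sigma$. Letting $\eps=\eps_j\to0$, we find that for $t>t_0$
the set $\Gamma(t)$ is the graph $X^\perp=U(x,t)$ of a smooth solution of
\begin{equation}\label{eq-graph}
U_t=\frac{U_{xx}}{1+|U_x|^2}.
\end{equation}
For $t\geqslant2t_0$ and $k\geqslant1$ it satisfies
$|\partial_x^kU|\leqslant C_kt^{-(k-1)/2}$. By Lemma~\ref{lem-tangent} the distance from
$U_x$ to the segment $[-b,b]$ tends to zero uniformly as $t\to\infty$.

Any sequence $\lambda\to\infty$ has a subsequence along which
$\lambda^{-1}U(\lambda x,\lambda^2t)$ converges smoothly on $\R\times(0,\infty)$ to a
solution $V$ of \eqref{eq-graph}. We have $V_x\in[-b,b]$, and Lemma~\ref{lem-cone} gives
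$\bigl|V-|x|b\bigr|\leqslant3B\sqrt t$. The components of $V$ perpendicular to $b$ do not
depend on $x$. By \eqref{eq-graph} they do not depend on $t$ either, so they vanish. If
$b=0$ this means $V=0$. Otherwise $V=u\,b/|b|$, where
\[
u_t=(\arctan u_x)_x,\qquad |u_x|\leqslant|b|,\qquad
\bigl|u-|b||x|\bigr|\leqslant3B\sqrt t .
\]
The difference of two such functions solves a uniformly parabolic equation
$w_t=(Aw_x)_x$, and $\sup_x|w|\to0$ as $t\to0$. By the maximum principle $w=0$. So $u$ is
unique, and therefore invariant under parabolic scaling. It is the expander, and the
convergence holds without passing to a subsequence.

Finally, suppose that $T_\pm=e_1$ and $X_0^\perp\to P_\pm$, and let
$M=\sup|X_0^\perp|$. Then $|U|\leqslant M$, and $U_x\to0$ uniformly. Given $\delta>0$,
choose $r$ so that $|X_0^\perp-P_+|\leqslant\delta$ wherever $x_0\geqslant r$. By
\eqref{eq-exp},
\begin{equation}\label{eq-step}
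|U-P_+|\leqslant\delta+2Me^{-\mu(x-r)+\mu^2t}\qquad\text{for all }\mu>0 .
\end{equation}
The functions $U(\lambda x,\lambda^2t)$ are bounded solutions of linear equations
$W_t=a_\lambda W_{xx}$. For $t>0$ the coefficients $a_\lambda$ tend to $1$ and have
locally bounded derivatives. So a subsequence converges smoothly to a bounded solution
$W$ of the heat equation. Replacing $\mu$ by $\mu/\lambda$ in \eqref{eq-step} gives
$|W-P_+|\leqslant2Me^{-\mu x+\mu^2t}$ for all $\mu>0$. Hence $W\to P_+$ as $t\to0$ for
$x>0$, and in the same way $W\to P_-$ for $x<0$. This determines $W$, and
$W(0,1)=\frac12(P_++P_-)$. It follows that $U(\cdot,t)\to\frac12(P_++P_-)$, smoothly on
compact sets.\qed

\subsection{An explicit time}
Suppose $T_\pm=e_1$ and the excess length $E=\int(1-x_0')\,dp$ is finite. Apply
Lemma~\ref{lem-nash} to $1-\delta-x_p$ and let $\delta\to0$. This gives
$x_p\geqslant1-E\sqrt{(1+\eps^2)/t}$. Thus, however it is knotted, such a curve is a
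smooth graph for all $t>E^2$.

\section{The tip and the two arms}\label{sec-tip}

From now on we assume \eqref{eq-parallel}. We write $Y=(x,Y^\perp)$, with
$Y^\perp=(y,\zeta)\in\R^n$ and $\zeta=(z,\eps p)$. Let $M=1+\sup|X_0^\perp|$. Since
$X$ and $p$ are annihilated by $L$, the inequalities
\begin{equation}\label{eq-basic}
|X^\perp|\leqslant M-1,\qquad x\geqslant\tfrac12|p|-C_0
\end{equation}
hold for all time once $C_0$ is chosen so that they hold initially. Until we pass to the
limit in section~\ref{sec-proof-b}, we let $m(t)=\min_px(p,t)$ refer to $X^\eps$. It is a
continuous nondecreasing function. Constants called $C$ depend only on $X_0$.

\subsection{The speed of the tip}

\begin{lem}\label{lem-speed}
We have $m(t)\leqslant3t+C$. Moreover, there are $c>0$ and
$\eps_0\in(0,\frac18]$ such that
\begin{equation}\label{eq-speed}
m(t_2)\geqslant m(t_1)+c(t_2-t_1)-C
\end{equation}
whenever $0\leqslant t_1\leqslant t_2$ and $\eps(1+t_2)\leqslant\eps_0$.
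\end{lem}

\begin{proof}
On the set where $|y|<\pi/4$ consider $\Psi=x-3t+\frac12\ln\cos2y$. For bounded $t$ this
set is bounded, by section~\ref{sec-ends}, and $\Psi\to-\infty$ at its lateral boundary.
At a point where $\Psi_p=0$ we have $x_s=y_s\tan2y$, so \eqref{eq-chain} gives
\[
L\Psi=-3+\frac{2y_s^2}{\cos^22y}=-3+2(x_s^2+y_s^2)<0 .
\]
Thus $\Psi$ never exceeds its initial maximum. At each time there is a point with $y=0$,
and at this point $x\leqslant3t+C$.

For the lower bound let $c=1/(4M)$ and
\[
\Phi=x-\frac1{2M}|Y^\perp|^2-ct
\]
on the set $\eps|p|\leqslant1$, where $|Y^\perp|\leqslant M$. If $\Phi_p=0$, then
$|x_s|\leqslant|Y_s^\perp|$, and so $|Y^\perp_s|^2\geqslant\frac12$. At such a point
\[
L\Phi=\frac1M|Y_s^\perp|^2-c>0 .
\]
The minimum of $\Phi$ over $t_1\leqslant t\leqslant t_2$ is therefore attained at
$t=t_1$ or at $\eps|p|=1$. For $\eps|p|\geqslant1$ we have
$x\geqslant\frac1{2\eps}-C_0$. Hence
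\[
m(t_2)\geqslant\min\Bigl\{m(t_1)+c(t_2-t_1),\ \frac1{2\eps}-C_0\Bigr\}-\frac M2 ,
\]
where the second entry is absent if $\eps=0$. The first entry is at most $3t_2+C$, so it
is the smaller one if $\eps(1+t_2)$ is small enough.
\end{proof}

\subsection{Critical points of linear functions}
We use the Sturmian theorem in the following form \cite{An}. Let $u_t=au_{pp}$ on a
rectangle, with $a$ smooth and positive, and let $u\neq0$ on the lateral sides. Then the
number of zeros of $u(\cdot,t)$ is finite and nonincreasing for $t>0$. If $u(\cdot,t_*)$
has a multiple zero, then this number is strictly smaller after $t_*$ than before.

For $\beta\in\R^n$ let
\[
f_\beta=x-\langle\beta,Y^\perp\rangle .
\]
Then $Lf_\beta=0$. If $|\beta|\leqslant\Lambda$ and $\eps\Lambda\leqslant\frac18$, then
\eqref{eq-basic} implies
\begin{equation}\label{eq-f-lower}
f_\beta\geqslant x-\Lambda M-\tfrac18|p|\geqslant\tfrac34x-\Lambda M-\tfrac14C_0 .
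\end{equation}
In particular $f_\beta\to\infty$ as $|p|\to\infty$, uniformly in $t$.

\begin{lem}\label{lem-critical}
For each $\Lambda\geqslant1$ there is an $R_\Lambda$ with the following property. If
$|\beta|\leqslant\Lambda$ and $\eps\Lambda\leqslant\frac18$, then any critical point of
$f_\beta(\cdot,t)$ at which $f_\beta>R_\Lambda$ is the unique global minimizer of
$f_\beta(\cdot,t)$.
\end{lem}

\begin{proof}
Since $T_\pm=\pm e_1$, there is a $p_\Lambda>0$ such that
$\pm\partial_pf_\beta(p,0)\geqslant\frac12$ for $\pm p\geqslant p_\Lambda$ and all
$\beta$, $\eps$ as above. Let $R_\Lambda$ be a common upper bound for $f_\beta(p,0)$ on
$|p|\leqslant p_\Lambda$. For $r>R_\Lambda$ the function $u=f_\beta-r$ has exactly two
zeros at $t=0$, and both are simple.

Suppose $r$ is a critical value at time $t_*>0$. Then $u$ has at most one zero for
$t>t_*$. As $u$ is positive for large $|p|$, it follows that $u\geqslant0$ for $t>t_*$,
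and hence for $t=t_*$. So every critical point with value above $R_\Lambda$ is a global
minimizer. If there were two, then $u(\cdot,t_*)$, which has finitely many zeros, would
have a positive local maximum between them. We have just ruled this out.
\end{proof}

\subsection{The arms}
Let $\eps\leqslant\frac18$, and put $\bar m(t)=\max\{m(t),R_1\}$. By
Lemma~\ref{lem-critical} with $\beta=0$, the function $x(\cdot,t)$ has no critical points
on the set where $x>\bar m(t)$. This set therefore consists of two half lines. We call
\[
\cI_\pm=\{(p,t): x>\bar m(t),\ \pm x_p>0\}
\]
the \emph{arms}. They are relatively open in $\R\times[0,\infty)$, and $x=\bar m(t)$ on
their boundaries. At $t=0$ we have $\pm p>0$ on $\cI_\pm$. Once $m(t)>R_1$, the two arms
make up the entire curve except for its tip, where $x=m(t)$.

\begin{lem}\label{lem-arms}
There is a $\nu>0$ such that for $\eps(1+t)\leqslant\eps_0$
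\begin{align}
\dist\bigl(X^\perp,[P_-,P_+]\bigr)&\leqslant\omega(x/2)+Ce^{-\nu x}
&&\text{everywhere,}\label{eq-strip}\\
|X^\perp-P_\pm|&\leqslant\omega(x/2)+Ce^{-\nu(x-m(t))}
&&\text{on }\cI_\pm .\label{eq-arms}
\end{align}
\end{lem}

\begin{proof}
Fix a time $t_1$ with $\eps(1+t_1)\leqslant\eps_0$, a unit vector $v\in\R^{n-1}$, and
$r\in\R$. Let $\mu=c/4$ and
\[
H=\omega(r)+2Me^{-\mu(x-r)+\mu^2t}.
\]
By \eqref{eq-exp} this is a supersolution. The function
$\langle X^\perp,v\rangle-\max_\pm\langle P_\pm,v\rangle$ is a solution. It is at most
$2M$ everywhere, and at $t=0$ it is at most $\omega(r)$ where $x\geqslant r$. So it stays
below $H$. At a given point at time $t_1$ we now choose $r=x/2$. By \eqref{eq-speed} we
have $ct_1\leqslant m(t_1)+C\leqslant x+C$, and hence
\begin{equation}\label{eq-H}
H\leqslant\omega(x/2)+Ce^{-\mu x/4}
\end{equation}
at that point. This proves \eqref{eq-strip} with $\nu=\mu/4$.

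On $\cI_\pm\cap\{t\leqslant t_1\}$ we compare $h=\langle X^\perp-P_\pm,v\rangle$ with the
supersolution
\[
H+C_1e^{-\mu(x-m(t_1))-\mu^2(t_1-t)} .
\]
At $t=0$ we have $h\leqslant H$ as before, and $h\to0$ at spatial infinity. On the
lateral boundary \eqref{eq-speed} gives
\[
x=\bar m(t)\leqslant m(t)+C\leqslant m(t_1)-c(t_1-t)+C .
\]
Since $\mu\leqslant c$, the exponent of the added term is at least $-\mu C$ there. So for
a suitable $C_1$ that term exceeds $2M$ on the lateral boundary, and the maximum
principle applies. At time $t_1$ we obtain $h\leqslant H+C_1e^{-\mu(x-m(t_1))}$. Together
with \eqref{eq-H} and $m(t_1)\geqslant m(0)$ this gives \eqref{eq-arms}.
\end{proof}

\section{Convergence}\label{sec-convergence}

We say that a statement holds \emph{eventually} if it holds whenever $t^{-1}+\eps t$ is
sufficiently small. We write $o(1)$ for quantities that tend to zero with
$t^{-1}+\eps t$, uniformly in $p$. By \eqref{eq-speed} and \eqref{eq-strip} we have
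$z=o(1)$. For each fixed $D$, Lemma~\ref{lem-speed} and \eqref{eq-basic} then give
\begin{equation}\label{eq-zeta}
\zeta=o(1)\quad\text{on the set where }x\leqslant m(t)+D .
\end{equation}
Our hypotheses are unchanged if we reverse the signs of $p$ and $y$. Each statement about
the arm $\cI_+$ therefore has a mirror image for $\cI_-$.

\subsection{Approximate convexity}
Consider the narrow cone
\[
K_\Lambda=\{(k_1,k^\perp)\in\R\times\R^n:\Lambda|k^\perp|\leqslant k_1\}
\]
around $e_1$. Its dual cone is spanned by the vectors $(1,-\beta)$ with
$|\beta|\leqslant\Lambda$.

\begin{lem}\label{lem-convex}
Let $\Lambda\geqslant1$. Eventually we have, for all $p_1<p_2$ and
$|\beta|\leqslant\Lambda$,
\begin{equation}\label{eq-unimodal}
\partial_sf_\beta(p_1)\geqslant0\implies\partial_sf_\beta(p_2)>0 .
\end{equation}
Consequently, if $Y_s(p_1)\notin-K_\Lambda$, then
\begin{equation}\label{eq-cone}
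Y_s(p_2)\in[0,\infty)\,Y_s(p_1)+K_\Lambda .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-speed} and \eqref{eq-f-lower} we eventually have
$\eps\Lambda\leqslant\frac18$ and $\min f_\beta>R_\Lambda$ for all
$|\beta|\leqslant\Lambda$. By Lemma~\ref{lem-critical} each $f_\beta$ then has just one
critical point. This gives \eqref{eq-unimodal}.

The right hand side of \eqref{eq-cone} is a convex cone. It is closed because
$Y_s(p_1)\notin-K_\Lambda$. Its dual is spanned by those $(1,-\beta)$, with
$|\beta|\leqslant\Lambda$, for which $\partial_sf_\beta(p_1)\geqslant0$. By
\eqref{eq-unimodal} all these vectors have positive inner product with $Y_s(p_2)$. Since
a closed convex cone is the dual of its dual, \eqref{eq-cone} follows.
\end{proof}

\subsection{The curve between the two rays}
We next compare the tangent at a point with the chord from that point to one of the arms.
This is the step that prevents a thin finger from forming at the tip.

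\begin{lem}\label{lem-middle}
For each $\eta\in(0,\frac\pi2)$ there are $D>0$ and $\sigma\in(0,1)$ such that
eventually every point with $|y|\leqslant\frac\pi2-\eta$ satisfies
\[
x\leqslant m(t)+D,\qquad y_s\geqslant\sigma,\qquad \zeta_s=o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq-arms} we can choose $D$ so that eventually $|X^\perp-P_\pm|\leqslant\eta/2$
on $\cI_\pm\cap\{x\geqslant m(t)+D\}$. This gives the first claim.

Let $|y(p_1)|\leqslant\frac\pi2-\eta$. By symmetry we may assume $x_s(p_1)\geqslant0$, so
that $p_1$ is the tip or lies on $\cI_+$, and $Y_s(p_1)\notin-K_\Lambda$. Let $p_2>p_1$
be the point on $\cI_+$ with $x(p_2)=x(p_1)+D$. Then
\[
y(p_2)-y(p_1)\geqslant\eta/2,\qquad \zeta(p_2)-\zeta(p_1)=o(1),
\]
the latter by \eqref{eq-zeta}. Integrating \eqref{eq-cone} along the arc from $p_1$ to
$p_2$ we get
\[
Y(p_2)-Y(p_1)=\lambda Y_s(p_1)+k,\qquad\lambda\geqslant0,\quad k\in K_\Lambda .
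\]
The first component reads $D=\lambda x_s(p_1)+k_1$, and both terms are nonnegative. Hence
$\lambda x_s(p_1)\leqslant D$ and $|k^\perp|\leqslant D/\Lambda$. As $\Lambda$ is
arbitrary, we may take $k^\perp=o(1)$. The remaining components then show that
eventually
\[
\lambda y_s(p_1)\geqslant\eta/4,\qquad\lambda\zeta_s(p_1)=o(1),\qquad
\eta/4\leqslant\lambda\leqslant D+2M .
\]
The lemma follows with $\sigma=\eta/\bigl(4(D+2M)\bigr)$.
\end{proof}

\subsection{Curvature bounds}
Let $\sigma$ now be the constant from Lemma~\ref{lem-middle} for $\eta=\pi/6$, and
consider the linear functions $\ell_\pm=y\pm\frac\sigma2x$. Eventually $y$ can cross each
level in $[-\frac\pi3,\frac\pi3]$ only upward. So the set $\{|y|\leqslant\frac\pi3\}$ is a
single interval $[p_-,p_+]$. We have $y<-\frac\pi3$ to its left and $y>\frac\pi3$ to its
right.

\begin{lem}\label{lem-curvature}
Eventually
\begin{equation}\label{eq-two-graphs}
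\partial_s\ell_+\geqslant\frac\sigma8\ \text{ on }[p_-,\infty),\qquad
\partial_s\ell_-\geqslant\frac\sigma8\ \text{ on }(-\infty,p_+] .
\end{equation}
On the entire curve $\zeta_s=o(1)$, and the curvature of $Y$ and each of its derivatives
are bounded in terms of $X_0$ alone.
\end{lem}

\begin{proof}
Let $\Lambda\geqslant4/\sigma$. Since $y_s(p_-)\geqslant\sigma$, we have
$Y_s(p_-)\notin-K_\Lambda$. For $p\geqslant p_-$ we may therefore write
$Y_s(p)=\lambda Y_s(p_-)+k$, with $\lambda\geqslant0$ and $k\in K_\Lambda$. Now
\[
\ell_+\bigl(Y_s(p_-)\bigr)\geqslant\frac\sigma2,\qquad
\ell_+(k)\geqslant\Bigl(\frac\sigma2-\frac1\Lambda\Bigr)k_1\geqslant\frac\sigma8|k| .
\]
Hence $\partial_s\ell_+\geqslant\frac\sigma8(\lambda+|k|)\geqslant\frac\sigma8$. Since
also $\partial_s\ell_+\leqslant2$, we get $\lambda+|k|\leqslant16/\sigma$, and so
\[
|\zeta_s(p)|\leqslant\frac{16}\sigma\Bigl(|\zeta_s(p_-)|+\frac1\Lambda\Bigr).
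\]
As $\Lambda$ is arbitrary, this is $o(1)$. The half line $(-\infty,p_+]$ is treated
symmetrically.

Eventually these statements hold at all times $t'\in[t-1,t]$. The middle arc is then a
graph over $|y|\leqslant\frac\pi3$, with slope at most $1/\sigma$. By
Lemma~\ref{lem-interior} all derivatives of this graph, including its velocity, are
bounded for $|y|\leqslant\frac\pi4$ and $t'\geqslant t-\frac12$. So the value $q(t')$ of
$\ell_+$ at the point with $y=-\frac\pi4$ is a uniformly Lipschitz function of $t'$. By
\eqref{eq-two-graphs}, the part of the curve beyond this point is a graph of bounded
slope over the half line $\ell_+\geqslant q(t')$. At time $t$, all points beyond the one
with $y=0$ satisfy $\ell_+\geqslant q(t)+\pi\sigma/32$. Each of them thus has a backward
parabolic neighborhood of fixed size within the domain of the graph, and
Lemma~\ref{lem-interior} applies again. The other half of the curve is treated
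symmetrically.
\end{proof}

\subsection{Proof of part (b)}\label{sec-proof-b}
There is a $t_0$ such that, on any compact interval of times $t\geqslant t_0$,
Lemma~\ref{lem-curvature} applies to $\eps=\eps_j$ for all large $j$. Each curve is then
the union of two graphs that overlap along the middle arc. The position of this arc is
controlled by Lemmas~\ref{lem-speed} and \ref{lem-middle}. Along a subsequence both
graphs converge smoothly on compact sets, while $\eps_jp\to0$ there by \eqref{eq-basic}.
It follows that for $t>t_0$ the set $\Gamma(t)$ is a smooth, connected, proper solution
of Curve Shortening with uniformly bounded curvature. It is also embedded. Indeed, two
points on the same graph are separated by $\ell_+$ or by $\ell_-$, and any other two
points are separated by $y$.

From here on $m(t)=\min_{\Gamma(t)}x$. This function is Lipschitz because the curvature
is bounded. The estimates of Lemmas~\ref{lem-arms}, \ref{lem-middle}, and
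\ref{lem-curvature} pass to $\Gamma(t)$, where $o(1)$ now refers to $t\to\infty$. So does
\eqref{eq-unimodal}, in the weak form in which $\partial_sf_\beta(p_1)>0$ implies
$\partial_sf_\beta(p_2)\geqslant0$.

Let $t_k\to\infty$ be arbitrary. By the same compactness, a subsequence of the solutions
$\Gamma(t_k+t)-m(t_k)e_1$ converges smoothly, with multiplicity one, to a connected,
properly embedded solution $\Gamma_\infty(t)$ that is defined for all $t\in\R$. By
\eqref{eq-strip} it lies in the strip $z=0$, $|y|\leqslant\frac\pi2$. By \eqref{eq-arms}
its two ends are asymptotic to the lines $y=\pm\frac\pi2$. The strong maximum principle
then shows that $|y|<\frac\pi2$ everywhere. By Lemma~\ref{lem-middle} we have $y_s>0$, so
$\Gamma_\infty(t)$ is a graph $x=u(y,t)$ over the full interval
$(-\frac\pi2,\frac\pi2)$. The weak form of \eqref{eq-unimodal} now holds for every real
$\beta$. It says that $u_y(y_1,t)>\beta$ implies $u_y(y_2,t)\geqslant\beta$ when
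$y_1<y_2$. Hence $u$ is convex in $y$.

Bourni, Langford, and Tinaglia \cite{BLT} proved that a complete convex ancient solution
in the plane is a line, a shrinking circle, an Angenent oval, or a Grim Reaper. So
$\Gamma_\infty$ is a Grim Reaper. We know its asymptotes, and $\min u(\cdot,0)=0$.
Therefore $\Gamma_\infty(t)=\cG+te_1$.

The limit does not depend on the sequence $t_k$. Hence $\Gamma(t)-m(t)e_1\to\cG$ smoothly
on compact sets, and $m(t+1)-m(t)\to1$. The latter gives $m(t)/t\to1$. By
\eqref{eq-arms} the convergence also holds in the Hausdorff distance.\qed

\section{Area and the position of the tip}\label{sec-area}

We now assume that $\omega$ is integrable at infinity, and prove (c). In \cite{ZOKA} a
moving plane curve with normal velocity $V$ and curvature $\bar\kappa$ is compared with an
exact solution by means of the error
\[
\cE=\iint|V-\bar\kappa|\,d\bar s\,dt,
\]
which bounds the area that can build up between the two. We apply this comparison to the
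projection of $\Gamma(t)$ onto the $(x,y)$-plane. Only its signed version is needed, and
we derive that directly.

\subsection{The error of the projected curve}
Give $\Gamma(t)$ a normal parametrization, so that $X_t=X_{ss}$ and
$\partial_t\,ds=-\kappa^2ds$. Choose $t_1>t_0$ so that $|z_s|\leqslant\frac12$ for
$t\geqslant t_1$, and write
\[
(x_s,y_s)=\sqrt{1-|z_s|^2}\,(\cos\theta,\sin\theta).
\]
By \eqref{eq-two-graphs} this vector never points along the negative $y$-axis. So we can
take $\theta$ continuous, with values in $(-\frac\pi2,\frac{3\pi}2)$. By \eqref{eq-arms}
and the curvature bound, $\theta\to\pi$ along $\cI_-$ and $\theta\to0$ along $\cI_+$ as
$x\to\infty$, uniformly on bounded time intervals. Also
$|\theta_s|\leqslant2\kappa\leqslant C$. The projected curve has
\[
V\,d\bar s=(x_sy_{ss}-y_sx_{ss})\,ds=(1-|z_s|^2)\,\theta_s\,ds,\qquad
\bar\kappa\,d\bar s=\theta_s\,ds .
\]

\begin{lem}\label{lem-error}
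The error $\cE=\int_{t_1}^\infty\int_{\Gamma(t)}|z_s|^2|\theta_s|\,ds\,dt$ is finite.
\end{lem}

\begin{proof}
By \eqref{eq-two-graphs} and the bound on $y$, the length of $\Gamma(t)$ in any slab
$r\leqslant x\leqslant r+1$ is at most $C$. So \eqref{eq-strip} implies that
$\int|z|^2ds$ is bounded. Let $\chi$ be a smooth cutoff function of $x/\rho$ that equals
$1$ for $x\leqslant\rho$ and $0$ for $x\geqslant2\rho$. For $\rho\geqslant1$ the curvature
bound gives $|\chi_t|+|\chi_{ss}|\leqslant C/\rho$. Since
$(\partial_t-\partial_s^2)|z|^2=-2|z_s|^2$, we find
\[
\frac d{dt}\int\chi|z|^2\,ds\leqslant-2\int\chi|z_s|^2\,ds+\frac C\rho\int|z|^2\,ds .
\]
Integrate over a bounded time interval and let $\rho\to\infty$. This gives
\[
2\int_{t_1}^\infty\int_{\Gamma(t)}|z_s|^2\,ds\,dt\leqslant\int_{\Gamma(t_1)}|z|^2\,ds<\infty .
\]
The lemma follows because $\theta_s$ is bounded.
\end{proof}

\subsection{Proof of part (c)}
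Along $\Gamma(t)$ the coordinate $x$ first decreases and then increases. It is not
constant on any arc, since the curve is real analytic. The projections of the two arms
are therefore graphs of continuous functions $y_\pm(x,t)$, $x\geqslant m(t)$. For large
$\rho$ let
\[
A_\rho(t)=\int_{\Gamma(t)\cap\{x\leqslant\rho\}}y\,dx=\int_{m(t)}^\rho(y_+-y_-)\,dx .
\]
The end points of this arc stay on $x=\rho$, so no boundary terms appear when we
differentiate:
\[
A_\rho'(t)=\int_{x\leqslant\rho}(x_sy_t-y_sx_t)\,ds
=\int_{x\leqslant\rho}\theta_s\,ds-\int_{x\leqslant\rho}|z_s|^2\theta_s\,ds .
\]
As $\rho\to\infty$, the first integral on the right tends to $-\pi$. By
\eqref{eq-arms} we also have
\[
A_\rho(t)-\pi\rho\to J(t)-\pi m(t),\qquad\text{where }
J(t)=\int_{m(t)}^\infty(y_+-y_--\pi)\,dx .
\]
Integrating in time, we obtain
\begin{equation}\label{eq-area-law}
\Bigl[\pi\bigl(m(t)-t\bigr)-J(t)\Bigr]_{t_1}^{t_2}
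=\int_{t_1}^{t_2}\int_{\Gamma(t)}|z_s|^2\theta_s\,ds\,dt .
\end{equation}
By Lemma~\ref{lem-error} the right hand side converges as $t_2\to\infty$.

It remains to show that $J(t)$ converges. By \eqref{eq-arms}, the contribution to $J(t)$
from $x\geqslant m(t)+D$ is at most
\[
2\int_{m(t)}^\infty\omega(x/2)\,dx+Ce^{-\nu D}
\]
in absolute value, and the first term tends to zero as $t\to\infty$. By part (b), the
contribution from $x\leqslant m(t)+D$ converges to the corresponding integral for $\cG$.
Hence
\[
J(t)\to\int_0^\infty\bigl(2\arccos e^{-x}-\pi\bigr)\,dx ,
\]
and \eqref{eq-area-law} shows that $m(t)-t$ has a finite limit.\qed

\appendix
\section{Two parabolic estimates}\label{sec-parabolic}

\subsection{Decay under a lower bound for the diffusion}
The following estimate is due to Nash \cite{Na}. We include the proof because it matters
to us that no upper bound for $a$ enters.

\begin{lem}\label{lem-nash}
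Let $q$ be a smooth solution of $q_t=(aq_p)_p$ on $\R\times[0,\infty)$, with $a$ smooth
and $a\geqslant a_0>0$. Suppose that on each bounded time interval $q<0$ outside a
bounded set. If $\int q_+\,dp\leqslant E$ at $t=0$, then
\[
q(p,t)\leqslant\frac E{\sqrt{a_0t}} .
\]
\end{lem}

\begin{proof}
Let $r=q_+$, $N=\max r$, and $I=\int r^2dp$. Both $N$ and $\int r\,dp$ are nonincreasing.
We may assume $N>0$ up to the time in question. We have $I\leqslant EN$ and
\[
N^4\leqslant\Bigl(\int|rr_p|\,dp\Bigr)^2\leqslant I\int r_p^2\,dp
\leqslant EN\int r_p^2\,dp .
\]
Therefore
\[
I'=-2\int ar_p^2\,dp\leqslant-\frac{2a_0N^3}E\leqslant-\frac{2a_0I^3}{E^4}.
\]
It follows that $I(t)\leqslant E^2/\sqrt{4a_0t}$. Integrating the first inequality over
$[t/2,t]$ we get $a_0tN(t)^3/E\leqslant I(t/2)\leqslant E^2/\sqrt{2a_0t}$, which implies
the claim.
\end{proof}

\subsection{Interior estimates for graphs}

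\begin{lem}\label{lem-interior}
Let $U$ be a smooth vector valued solution of \eqref{eq-graph} on
$[-r,r]\times[-r^2,0]$, with $|U_x|\leqslant B$. Then for every $k\geqslant1$
\[
|\partial_x^kU(0,0)|\leqslant C\,r^{1-k},
\]
where $C$ depends only on $k$, $B$, and the number of components of $U$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Each component of $U_x$ is a bounded solution of the scalar
equation $w_t=(Aw_x)_x$, where $A=(1+|U_x|^2)^{-1}$ lies between $(1+B^2)^{-1}$ and $1$.
By the interior H\"older estimate \cite{Na,LSU}, $U_x$ is H\"older continuous on a
smaller cylinder, and hence so is $A$. The Schauder estimates \cite{LSU} then bound the
higher derivatives one after another.
\end{proof}

\end{document}
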